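\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\f}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\bn}{\bigskip\noindent}

\begin{document}

\title{On sparsity in the Erd\H{o}s-Ko-Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
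We show that for all $n>2k$ the Kneser graph $K(n,k)$ has a spanning subgraph of average degree $O(n/k)$ whose maximum independent sets are still just the stars. This order is best possible. In particular, bounded average degree is enough for $K(2k+1,k)$, where a random subgraph needs three quarters of all the edges. If $k=o(n)$ and only the independence number is to be preserved, the least possible average degree is $(1+o(1))n/k$. These results answer a question of Das and Tran.

For $n=O(k)$ we also find $O(\binom nk)$ weighted edges that count, to within a factor $1\pm\eps$, the disjoint pairs in every family at least as large as a star.
\end{abstract}

\section{Introduction}

One lesson of the work on random versions of classical extremal theorems is that such a theorem often uses very few of the constraints in its hypothesis. Here we determine how few are needed by the Erd\H{o}s-Ko-Rado Theorem. The answer is much smaller than what a random choice of constraints would suggest.

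\medskip
For $0<k<n/2$, the \emph{Kneser graph} $K(n,k)$ is the disjointness graph on $\K:=\binom{[n]}k$. Its \emph{stars} are the families $\K_x=\{A\in\K:x\in A\}$. We write $N=\binom nk$ and $M=|\K_x|=\binom{n-1}{k-1}$. The Erd\H{o}s-Ko-Rado Theorem \cite{EKR} identifies the stars as the maximum independent sets of $K(n,k)$, and a spanning subgraph of $K(n,k)$ is \emph{EKR} if the same is true there.

Bollob\'as, Narayanan and Raigorodskii \cite{BNR} asked when the random subgraph $K_p(n,k)$ is EKR. After their work and that of Balogh, Bollob\'as and Narayanan \cite{BBN} and Das and Tran \cite{DT}, the order of the threshold was settled by Devlin and Kahn \cite{DK}, who also showed that it is bounded away from 1 when $n=2k+1$. The sharp threshold is due to Balogh, Krueger and Luo \cite{BKL}, and the hitting time version was recently completed by Yang \cite{Yang}. So the random problem is well understood: the critical average degree is asymptotically
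\[
\tfrac{n-k}k\log\big(n\tbinom{n-1}k\big)\ \text{ if }n\ge 2k+2,
\qquad
\tfrac34(k+1)\ \text{ if }n=2k+1.
\]
In either case its order is $n\log(n/k)$. (Logarithms are natural.) We are interested in the corresponding extremal problem, which was raised in \cite{DT}.

\begin{question}\label{Q}
How sparse can a spanning subgraph of $K(n,k)$ be if it has independence number $M$? What if it is EKR?
\end{question}

There is an obvious lower bound. If the stars are maximal independent sets, then the neighbors of any $A$ cover $[n]\sm A$, so
\begin{equation}\label{lb}
\text{every degree is at least }(n-k)/k.
\end{equation}
When $k\mid n$, Baranyai's Theorem \cite{Bar} splits $\K$ into $M$ cliques, giving independence number $M$ with equality in \eqref{lb}. This case is discussed in \cite{DT}, and we claim no novelty for it. For $n=2k+1$, M\"utze, Standke and Wiechert \cite{MSW} partition $\K$ into $n$-cycles. That graph also has independence number $M$, but it is far from EKR. We show that \eqref{lb} gives the right order for both parts of Question~\ref{Q}, for all $n$ and $k$.

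\begin{thm}\label{MT}
{\rm (a)} There is a fixed $C$ such that, for all $n>2k$, $K(n,k)$ has an EKR subgraph of average degree at most $Cn/k$.

\noindent
{\rm (b)} If $k=o(n)$, then $K(n,k)$ has a spanning subgraph with independence number $M$ and average degree $(1+o(1))n/k$.
\end{thm}

\noindent
Thus a good choice of edges beats a random one by a factor of order $\log N$. One cannot ask for EKR in (b) when $k\ge2$, since the neighbors of $A$ would then have to cover $[n]\sm A$ twice. We do not know the best $C$ in (a), or whether ``average'' can be replaced there by ``maximum.''

For bounded $n/k$, which includes the critical case $n=2k+1$, we prove a good deal more. Let $e(\f)$ be the number of disjoint pairs in $\f\sub\K$.

\begin{thm}\label{count}
For any $R$ and $\eps>0$ there is a $C$ for which the following holds. If $2k<n\le Rk$, then one can assign positive weights to at most $CN$ edges of $K(n,k)$ so that, for every $\f\sub\K$ with $|\f|\ge M$, the total weight inside $\f$ is between $(1-\eps)e(\f)$ and $(1+\eps)e(\f)$.
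\end{thm}

\noindent
The error is relative, even though $e(\f)$ may be a tiny fraction of the number of edges. The condition on $|\f|$ cannot be relaxed by much. For $n=2k+1$, every edge is the only disjoint pair in some family of size $M-k+2$, so already at that size no edge could be discarded.

\medskip
A word on methods. As in \cite{DT,DK}, we compare a family with a nearest star. Those papers then take a union bound over families, which is too expensive at the present densities unless $k$ is small. We mostly use spectral sparsification \cite{BSS,LWZ} and the theorem of Marcus, Spielman and Srivastava \cite{MSS} instead. These tools give approximations, while we need an exact conclusion, and for $n$ stars at once. We get it by applying them, not to single edges, but to small configurations, each of which treats all the stars correctly.

\section{Proof}

\emph{Notation.}
We assume $k\ge2$ and that $n$ is large, since otherwise $K(n,k)$ itself will do. For $\h\sub\K$ we set $\h_x=\h\cap\K_x$ and call $|\h_x|$ the \emph{degree} of $x$. A \emph{clique} is a family of pairwise disjoint $k$-sets, and it \emph{misses} the points lying in none of them. Vector norms and inner products are the unnormalized Euclidean ones, and matrix norms are operator norms.

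We use the standard orthogonal decomposition $\mathbb R^{\K}=E_0\oplus\dots\oplus E_k$, with projections $\Pi_j$. Here $E_j$ is spanned by the functions
\begin{equation}\label{harm}
A\mapsto\textstyle\prod_{i\le j}(\one_{u_i\in A}-\one_{v_i\in A})
\qquad(u_1,v_1,\dots,u_j,v_j\text{ distinct}).
\end{equation}
The sum $E_0\oplus\dots\oplus E_j$ consists of the polynomials of degree at most $j$ and has dimension $\binom nj$.

Given $\f\sub\V\sub\K$, we always take $x$ to be a point of maximum degree in $\f$ (say the first), and set
\[
\A=\f\sm\f_x,\qquad \B=\V_x\sm\f,\qquad a=|\A|,\qquad b=|\B|.
\]
Thus $|\V_x|-|\f|=b-a$. A degree in $\A$ is at most $\min\{|\f_x|,|\f|-|\f_x|\}$, so
\begin{equation}\label{half}
|\A_y|\le|\f|/2\quad\text{for all }y.
\end{equation}
For $t\in[1,\infty]$, say a subgraph of $K(n,k)$ with vertex set $\V$ is \emph{$t$-rigid} if each of its independent sets $\f$ satisfies
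\begin{equation}\label{rigid}
b-a\ge\min\{b/4,t\}.
\end{equation}

\medskip
For large $n/k$ everything comes from the following statement.

\begin{lemma}\label{ML}
There is a fixed $C_0$ such that, for fixed $\beta\in(0,1]$ and $n/k\to\infty$, there are $t\in[1,\infty]$ and $\V\sub\K$, with $\V=\K$ if $\beta=1$, satisfying:

\mn
{\rm (i)} Some $t$-rigid graph on $\V$ has at most $C_0\beta Nn/k$ edges.

\mn
{\rm (ii)} $\K\sm\V$ can be partitioned into cliques so that each point is missed by at most $t$ of them. Moreover, there are a set of $o(Nn/k)$ edges of $K(n,k)$ and, for each clique $\Q$ and point $y$ missed by $\Q$, a set $\Gamma(\Q,y)\sub\V_y$, such that these edges join each member of $\Q$ to at least four members of $\Gamma(\Q,y)$. For each $y$ the sets $\Gamma(\Q,y)$ are disjoint.
\end{lemma}

Let us see how this and Theorem~\ref{count} give Theorem~\ref{MT}. A $t$-rigid graph on $\K$ is EKR: if $|\f|\ge M$, then \eqref{rigid} forces $b=0$ and then $a=0$. So the lemma with $\beta=1$ gives (a) whenever $n/k$ exceeds some fixed $R$. For $n\le Rk$, the edges given by Theorem~\ref{count} with $\eps=1/2$ form an EKR graph, since $K(n,k)$ is one.

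For (b), take the edges in (i) and (ii), together with all edges inside the cliques. The average degree is at most $(1+2C_0\beta+o(1))n/k$. Let $\G$ be independent and $\f=\G\cap\V$. Exactly $M-|\V_x|$ cliques do not miss $x$. Each clique that misses $x$ and meets $\G$ accounts for four members of $\B$, and no member is counted twice. So there are at most $\min\{b/4,t\}$ such cliques, and
\[
|\G|\le|\f|+M-|\V_x|+\min\{b/4,t\}\le M.
\]
Since $\beta$ is arbitrary, (b) follows.\qed

\medskip
It remains to treat three regimes: bounded $n/k$ (Theorem~\ref{count}), and Lemma~\ref{ML} for $k<\log^2n$ and for $k\ge\log^2n$.

\bn
\emph{Proof of Theorem~\ref{count}.}
By averaging over $M$-subsets it is enough to consider $|\f|=M$. We take $\V=\K$ and set
\[
f=\one_\f,\qquad z=f-\one_{\K_x}=\one_\A-\one_\B,
\]
so that $\|z\|^2=2a$. Let $T$ be the adjacency matrix of $K(n,k)$ divided by $\binom{n-k}k$, and let $\gamma=k/(n-k)$ and $Q=I+T$. The eigenvalue of $T$ on $E_j$ is (see \cite{Lov})
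\[
\lambda_j=(-1)^j\textstyle\prod_{i=0}^{j-1}\frac{k-i}{n-k-i}.
\]
Thus $Q\succeq(1-\gamma)I$, and $|\lambda_j|\le1-j/(k+1)$.

We need two earlier results. The first is the removal lemma of Das and Tran \cite[Theorem 1.2]{DT}, in the form of \cite[Theorem 2.6]{BKL}: if $|\f|=M$, then $e(\f)=\Omega\big(\frac{n-2k}n\binom{n-k-1}{k-1}a\big)$. Equivalently, there is a fixed $\vt\in(0,1)$ with
\begin{equation}\label{DT}
\ip f{Tf}\ge\vt\gamma(1-\gamma)a.
\end{equation}
The second is a case of a theorem of Lau, Wang and Zhou \cite[Theorem 1.2]{LWZ}, which builds on \cite{BSS,RR,JRT}.

\begin{thm}\label{LWZ}
Let $B_1,\dots,B_m$ be positive semidefinite $N\times N$ matrices with sum $I$, let $\delta\in(0,1)$, and suppose we are given at most $2N$ linear forms on $\mathbb R^m$. Then there is a nonnegative $w\in\mathbb R^m$ with $O(N/\delta^2)$ nonzero entries such that $\|\sum w_iB_i-I\|\le\delta$ and each form has the same value at $w$ as at $(1,\dots,1)$.
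\end{thm}

For a nonnegative symmetric matrix $W$ supported on disjoint pairs, let $D(W)$ be the diagonal matrix of row sums. For $y\in[n]$, let $D_y(W)$ be the diagonal matrix with $(A,A)$-entry $\sum\{W(A,B):y\notin A\cup B\}$. If $D(W)=I$, then $W\one_{\K_x}$ vanishes on $\K_x$ and equals $1-D_x(W)(A,A)$ at any other $A$. Expanding $f=\one_{\K_x}+z$ then gives
\begin{equation}\label{expand}
\ip f{Wf}=\ip z{(I+W)z}-2\ip z{D_x(W)z}.
\end{equation}
The entries of $D_y(T)$ are $1-\gamma$ off $\K_y$ and 0 on $\K_y$. So \eqref{DT} and \eqref{expand} yield
\begin{equation}\label{tau}
\tau:=\ip z{Qz}=\ip f{Tf}+2(1-\gamma)a\le(3R/\vt)\ip f{Tf}.
\end{equation}
We therefore want a sparse $W$ that reproduces both terms of \eqref{expand} to within a small multiple of $\tau$. The second term, which depends on $x$, is the troublesome one.

\medskip
Fix a large integer $d\ge R$ and set $\delta=4/d$. Let $k_1/n_1<k_2/n_2$ be consecutive terms of the Farey sequence of order $d$ with
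\[
1/d\le k_1/n_1\le k/n\le k_2/n_2\le1/2.
\]
Since $k_2n_1-k_1n_2=1$, we have $(n,k)=s_1(n_1,k_1)+s_2(n_2,k_2)$ for the nonnegative integers $s_1=k_2n-kn_2$ and $s_2=kn_1-k_1n$. The two fractions differ by at most $1/d$, so $\gamma_j:=k_j/(n_j-k_j)$ satisfies $|\gamma_j-\gamma|\le\delta$.

A \emph{pattern} $\pi$ is an ordered partition of $[n]$ into $n_1$ parts of size $s_1$ (type 1) and $n_2$ parts of size $s_2$ (type 2). Consider the graph whose vertices are the choices of $k_1$ parts of type 1 and $k_2$ of type 2, two choices being adjacent if they share no part. It has at most $4^d$ vertices, and taking unions maps it homomorphically to $K(n,k)$. Let $W_\pi$ be the adjacency matrix of the image, with multiplicities. By symmetry we may scale all the $W_\pi$ by a common factor so that $\sum W_\pi=T$. If $y\notin A$ lies in a part of type $j$, then
\begin{equation}\label{load}
D_y(W_\pi)(A,A)=(1-\gamma_j)D(W_\pi)(A,A).
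\end{equation}

Let $\Pi$ be the projection onto the sum of the eigenspaces of $Q$ with eigenvalue below $1/10$. If $\Pi\ne0$, then $\gamma>.9$, so $k/n>9/19$ and $N>e^{.6n}$. In that case the $E_j$ involved have $j<(k+1)/10\le n/15$, so $\Pi$ has rank at most $(15e)^{n/15}<e^{n/4}$. In any case $n(\operatorname{rank}\Pi)^2\le N$.

We may thus apply Theorem~\ref{LWZ} to the matrices $Q^{-1/2}(D(W_\pi)+W_\pi)Q^{-1/2}$. It gives a nonnegative combination $W$ of $O(d^2N)$ of the $W_\pi$ for which
\[
D(W)=I,\qquad \Pi D_y(W)\Pi=\Pi D_y(T)\Pi\ \ \forall y,\qquad -\delta Q\preceq W-T\preceq\delta Q.
\]

Set $F=D_x(W)-D_x(T)$. Then $\Pi F\Pi=0$, and \eqref{load} gives $\|F\|\le\delta$. As these matrices are diagonal, also $F^2\preceq\delta(D_x(W)+D_x(T))$. With $u=\Pi z$ and $v=z-u$, we have $\|v\|^2\le10\tau$ and
\[
\|Fu\|^2\le2\delta\ip u{D_x(T)u}\le2\delta(1-\gamma)\|z\|^2\le2\delta\tau.
\]
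Hence $|\ip z{Fz}|=|2\ip{Fu}v+\ip v{Fv}|\le19\sqrt\delta\,\tau$. Combining this with \eqref{expand} and \eqref{tau},
\[
|\ip f{Wf}-\ip f{Tf}|\le39\sqrt\delta\,\tau\le(117R/\vt)\sqrt\delta\,\ip f{Tf}.
\]
So if $d$ is large enough in terms of $R$ and $\eps$, the weights $\binom{n-k}kW(A,B)$ are as required.\qed

\bn
In the rest of the paper implied constants may depend on $\beta$, except where we count the edges in (i).

\bn
\emph{Proof of Lemma~\ref{ML} for $k<\log^2n$.}
By Baranyai's Theorem \cite{Bar}, $\K$ can be partitioned into $m=\lceil N/\lfloor n/k\rfloor\rceil$ cliques. Each point is missed by $m-M$ of them, and we set $t=m-M+1=O(kM/n)$. Declare any $m_0=\lceil\beta m\rceil$ of the cliques \emph{special}, and let $\V$ be their union. Then $m_0-t\le|\V_y|\le m_0$ for all $y$.

For (ii) we use the remaining cliques. Let each $\Gamma(\Q,y)$ consist of $k+4$ sets that pairwise meet only in $y$. These can be chosen greedily, and disjointly for each $y$, since at any stage at most $(k+4)\big(t+k\binom{n-2}{k-2}\big)=o(M)$ members of $\V_y$ are excluded. A member of $\Q$ meets at most $k$ members of $\Gamma(\Q,y)$, and we join it to the others. This uses at most $nt(k+4)n/k=O(k^2N)$ edges.

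For (i), each $A\in\V$ makes 30 independent, uniform \emph{picks} from the special cliques. Our graph contains all edges inside special cliques, and joins $A$ to each member of its picks that is disjoint from $A$. It has at most $32\beta Nn/k$ edges.

For $y\notin A$, say a clique is \emph{good} for $(A,y)$ if it has a member that contains $y$ and is disjoint from $A$. All but $t+k\binom{n-2}{k-2}=O(k^2M/n)$ cliques are good. So with probability $1-O(k^4/n)$, for every $y\notin A$ at least 29 of the picks of $A$ are good for $(A,y)$. We condition on this for each $A$. Different $A$'s remain independent, and for any set of at most $gm_0$ special cliques,
\begin{equation}\label{picks}
\Pr(\text{at least 29 picks of $A$ lie in this set})\le60g^{29}.
\end{equation}

We show that the expected number of independent $\f$ violating \eqref{rigid} is $o(1)$. Such an $\f$ has at most one member in each special clique. It has $b<4a/3$ (so $a\ge1$), and fewer than $2t$ special cliques are \emph{empty}, meaning that they contain no member of $\f$. For $A\in\A$, each pick that is good for $(A,x)$ contains a member of $\B$. By \eqref{picks}, the contribution of $a\le n^{-1/10}M$ is therefore at most
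\[
\sum_a n\tbinom Na\tbinom M{\le2a}\big(60(2a/m_0)^{29}\big)^a
\le\sum_a\big(O(n^2)(a/M)^{26}\big)^a=o(1).
\]

Now suppose $a>n^{-1/10}M$, so in particular $a>n^{.9}/2$. Let $p_y=|\A_y|/m_0$, which is at most $1/2$ by \eqref{half}, and let $H=\{y:p_y\ge n^{-1/4}\}$. Then $|H|\le kn^{1/4}$. The number of $k$-sets with at least two points in $H$ is at most $|H|^2kM/n=o(a/k)$, and it follows that $m_0\sum_{y\in H}p_y\le2a$.

A good pick of $A\in\A$ is either empty or contains a member of $\A$ that meets $A$. With $\rho=2kn^{-1/4}$, the number of such special cliques is at most
\[
2t+\textstyle\sum_{y\in A}|\A_y|\le\big(\rho+\sum_{y\in A\cap H}p_y\big)m_0.
\]
So $\f$ is independent with probability at most $\prod_{A\in\A}\psi(A)$, where
\[
\psi(A)=\min\big\{1,\,60\big(\rho+\textstyle\sum_{y\in A\cap H}p_y\big)^{29}\big\}.
\]
For $p\le1/2$ we have $(\rho+p)^{29}\le(6\rho)^{29}+1.2(.6)^{28}p$. Splitting according to $|A\cap H|$ gives
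\[
\sum_{A\in\V}\psi(A)\le60N\rho^{29}+60m_0\sum_{y\in H}(\rho+p_y)^{29}+o(a)\le a/10.
\]
The number of choices for $x$, $H$, $(p_y)_{y\in H}$ and the empty cliques is
\[
\exp\big[O(k^2n^{1/4}\log n+(kM/n)\log n)\big]=e^{o(a)}.
\]
These choices determine $\psi$, and together with $\A$ they determine $\f$. So a given $a$ contributes at most $e^{o(a)}(a/10)^a/a!\le(e/10+o(1))^a$, and the sum of these terms is $o(1)$.\qed

\bn
For larger $k$ we need two more tools. The first is a convenient form of the main theorem of \cite{MSS}.

\begin{prop}\label{MSS}
Let $Z$ be a random matrix with independent rows. Suppose each row is the average of $h$ i.i.d.\ nonnegative random vectors, each taking finitely many values and having coordinate sum at most $2$. If the column sums of $\E Z$ are at most $2$, then $\|Z-\E Z\|\le4/\sqrt h$ with positive probability.
\end{prop}

\noindent
\emph{Proof.}
By \cite[Theorem 1.4]{MSS}, independent, finitely supported random vectors $v_i$ with $\sum\E v_iv_i^{\mathsf T}=I$ and $\E\|v_i\|^2\le1$ satisfy $\|\sum v_iv_i^{\mathsf T}\|\le4$ with positive probability. Adding deterministic vectors shows that ``$=I$'' may be weakened to ``$\preceq I$.'' With $Z_i$ the $i$th row, take $v_i=\frac{\sqrt h}2(Z_i-\E Z_i)$. A nonnegative $u$ with coordinate sum at most 2 has $uu^{\mathsf T}\preceq2\operatorname{diag}(u)$. So $\E v_iv_i^{\mathsf T}\preceq\frac12\operatorname{diag}(\E Z_i)$, and both hypotheses hold.\qed

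\medskip
The second is a case of a theorem of Ehard, Glock and Joos \cite[Theorem 1.2]{EGJ}. It is used only for (ii).

\begin{thm}\label{EGJ}
There is a fixed $\sigma>0$ such that the following holds for large $\Delta$. Let $\h$ be a $3$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\sqrt\Delta$. Let $\mathcal W$ be a set of functions $\omega:\h\to[0,3]$, each with total $\omega(\h)\ge3\Delta^{3/2}$. If $|\h|,|\mathcal W|\le\exp[\Delta^\sigma]$, then $\h$ has a matching $\mathcal M$ with $\omega(\mathcal M)\ge(1-\Delta^{-\sigma})\omega(\h)/\Delta$ for all $\omega\in\mathcal W$.
\end{thm}

\mn
\emph{Proof of Lemma~\ref{ML} for $k\ge\log^2n$.}
Here $n\le e^{\sqrt k}$, and we take $t=\infty$. Write $p\approx q$ for $p=(1+O(n^{-3}))q$. We repeatedly use the following consequence of the matrix Bernstein inequality \cite{Tropp}.
\begin{itemize}
\item[$(*)$] Let $Z$ be a sum of independent positive semidefinite matrices of order at most $N$ (scalars allowed), each of norm at most $e^{-\Omega(k)}$, with $\|\E Z\|=O(1)$. Then $\|Z-\E Z\|\le n^{-3}$ with probability $1-\exp[-e^{\Omega(k)}]$.
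\end{itemize}
In particular, we may assume this conclusion for any $n^{O(k)}$ such sums at once.

Set $L=1000$ and $r=\lfloor n/(Lk)\rfloor$. A \emph{frame} is a partition of $[n]$ into $r$ \emph{blocks} of sizes $\lfloor n/r\rfloor$ and $\lceil n/r\rceil$. These sizes lie in $[Lk,(L+1)k]$. For $U\sub[n]$, let $\mu_U\in\mathbb R^\K$ be uniform measure on $\binom Uk$. Put $S=N\,\E\mu_U\mu_U^{\mathsf T}$, where $U$ is a uniform block of a uniform frame.

The matrix $S$ is a mixture of the walks that move from a $k$-set to a random superset of size $s\ge Lk$, and then to a random $k$-subset of that. Such a walk multiplies \eqref{harm} by $\frac{(k)_j(n-s)_j}{(s)_j(n-k)_j}\le L^{-j}$, where $(\cdot)_j$ is the falling factorial. So, with $S'=S(I-\Pi_0-\Pi_1)$,
\begin{equation}\label{S}
S\preceq\Pi_0+L^{-1}\Pi_1+S',\qquad 0\preceq S'\preceq S,\qquad\|S'\|\le L^{-2}.
\end{equation}

\mn
\emph{The family $\V$.}
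Let $k'=\lfloor.99k\rfloor$. A \emph{host} is a subset of $[n]$ whose size is $n-k$ or lies in $[2k,(L+1)k]$. A \emph{core} of a host $U$ is a $k'$-subset of $U$. Its \emph{extensions} are the members of $\binom Uk$ containing it, and there are at least $2^{k/100}$ of them.

Put each $k$-set in $\V$ independently with probability $\beta$, and let $I_\V$ be the projection onto the coordinates in $\V$. By $(*)$ we may fix $\V$ so that:
\begin{itemize}
\item[(V1)] $|\V_y|\approx\beta M$ for all $y$, and for each core of each host the fraction of extensions lying in $\V$ is $\approx\beta$;
\item[(V2)] for each $2k$-set, the fraction of its bisections with neither half in $\V$ is $\approx(1-\beta)^2$;
\item[(V3)] $\|B^{1/2}I_\V B^{1/2}\|\le\beta\|B\|+n^{-3}$ for $B=\Pi_0+\Pi_1+\Pi_2$ and for $B=S'$.
\end{itemize}
(In (V3) the summand indexed by $A$ has norm at most $B(A,A)$. This is $\binom n2/N$ in the first case, and at most $S(A,A)\le\binom{Lk}k^{-1}$ in the second.)

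A \emph{random core list} for a host $U$ is obtained by applying a uniform permutation of $U$ to a fixed list of $\lceil|U|/k'\rceil$ cores that covers $U$. Replacing each core by a uniform extension from $\V$ gives a \emph{random cover} of $U$. By (V1), each set in a random cover equals a given $B\in\V$ with probability $\approx\mu_U(B)/\beta$. If $|U|\le(L+1)k$, the cover has at most $1.02L$ sets.

\mn
\emph{The rigid graph.}
Choose $\lceil\beta N/r\rceil$ independent, uniform frames, and let $\U$ be the multiset of their blocks. By $(*)$ we may fix the frames so that, for all $A\in\K$ and $y\notin A$,
\begin{equation}\label{frames}
\sum_{U\in\U}\mu_U(A)\approx\beta,\qquad
\sum_{y\in U\in\U}\mu_U(A)=o(1),\qquad
\Big\|\sum_{U\in\U}\mu_U\mu_U^{\mathsf T}-\beta S\Big\|=o(1).
\end{equation}
(The second sum has mean $O(k/n)$.) Let $P$ be the $\U\times\V$ matrix with entries $\mu_U(A)/\beta$. All its row and column sums are $\approx1$.

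With $h=10^{14}$, we now make the following choices, independently.
\begin{itemize}
\item Each $A\in\V$ makes $h$ \emph{moves}. In a move it chooses a block $U$ with probability proportional to $\mu_U(A)$, and then a random cover of $U\sm A$.
\item Each $U\in\U$ chooses $h$ random covers of itself.
\end{itemize}
Let $X(U,A)$ be the fraction of the moves of $A$ that choose $U$. Let $W(A,\cdot)$ be the average of the empirical distributions of the $h$ covers chosen by $A$, and define $Y(U,\cdot)$ similarly from the covers chosen by $U$. Entrywise, $\E X\approx P\approx\E Y$. Since $\mu_U(A)\mu_{U\sm A}(B)$ is symmetric in $A$ and $B$, the column sums of $\E W$, like its row sums, are $\approx1$. Applying Proposition~\ref{MSS} to $(X^{\mathsf T}\mid W)$ and to $Y$, we may fix our choices so that
\begin{equation}\label{close}
\|X-P\|,\ \|Y-P\|,\ \|W-\E W\|\le10^{-6}.
\end{equation}

The \emph{guests} of a block $U$ are the sets that chose $U$ and the sets in the covers chosen by $U$. Our graph joins any two guests of different blocks of the same frame. It also joins each $A$ to the sets in the covers chosen by $A$. Since $\|X\|\le2$ and the nonzero entries of $X$ are at least $1/h$, a block has at most $4h^2+1.02Lh$ guests. So the number of edges is $O(\beta Nr)$, with an absolute implied constant.

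To prove rigidity we use the following estimate. If $\G\sub\V$ and $|\G|\le1.01\beta M$, then
\begin{equation}\label{level}
L\|P\one_\G\|^2\le
\begin{cases}
1.01|\G|&\text{in general,}\\
.65|\G|&\text{if $|\G_y|\le.51\beta M$ for all $y$.}
\end{cases}
\end{equation}
To see this, let $\ell=\beta^{-1}\Pi_1\one_\G$ and $w=\beta\|\ell\|^2=\ip{\one_\G}\ell$. Note that $\beta^{-1}\|\Pi_0\one_\G\|^2=|\G|^2/(\beta N)=o(|\G|)$. So \eqref{frames}, \eqref{S} and (V3) give
\[
L\|P\one_\G\|^2\le w+(L^{-1}+o(1))|\G|.
\]
By (V3) also $w\le(1+o(1))|\G|$, and we have the first bound.

For the second, write $\ell(A)=\sum_{y\in A}g_y$, where
\[
g_y=\frac{|\G_y|-k|\G|/n}{\beta\binom{n-2}{k-1}},\qquad
\sum g_y=0,\qquad
\|\ell\|^2=\tbinom{n-2}{k-1}\sum g_y^2.
\]
Since $\binom{n-2}{k-1}\sim M$, we have $|g_y|\le.51+o(1)$ and $\sum g_y^2\le2$. The fourth moment of a sum sampled without replacement is at most that of the sum sampled with replacement \cite[Theorem 4]{Hoe}. Thus
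\[
\|\ell^2\|^2\le M\sum g_y^4+3M\tfrac kn\Big(\sum g_y^2\Big)^2\le(.51^2+o(1))\|\ell\|^2.
\]
Now $\ell^2\in E_0\oplus E_1\oplus E_2$, so H\"older's inequality and (V3) give
\[
w^4\le|\G|^3\sum_{A\in\V}\ell(A)^4\le(1+o(1))|\G|^3\beta\|\ell^2\|^2\le(.51^2+o(1))|\G|^3w.
\]
Hence $w\le.64|\G|$, which proves \eqref{level}.

\medskip
Suppose now that some independent $\f$ violates \eqref{rigid}, that is, $a>3b/4$. We may assume $|\f|\le1.01\beta M$, since by (V1) any subset of size $\lfloor1.01\beta M\rfloor$ is also a violator. Set $\xi=X\one_\A$, so $\sum_U\xi(U)=a$. From \eqref{half}, \eqref{close} and \eqref{level},
\begin{equation}\label{norms}
L\|\xi\|^2\le.66a,\qquad L\|Y\one_\B\|^2\le1.02b.
\end{equation}

Little of $\xi$ sits on blocks containing $x$. Indeed, if a move of $A\in\A$ chooses such a block, then its cover includes a set containing $x$. This set is adjacent to $A$, so it belongs to $\B$. On the other hand, a cover of $U\sm A$ can meet $\B$ only if $x\in U$, so \eqref{frames} gives $(\E W\one_\B)(A)=o(1)$ for $A\in\A$. Therefore
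\[
\sum_{U\ni x}\xi(U)\le1.02L\ip{\one_\A}{W\one_\B}\le1.02L\big(o(a)+10^{-6}\sqrt{ab}\big)\le.01a.
\]

Let $\U_0$ be the set of blocks $U$ with $x\notin U$ and $\xi(U)>0$. Each $U\in\U_0$ has a guest in $\f$, so no other block of its frame does. Thus the members of $\U_0$ lie in distinct frames. In each of these frames, the block $U^*$ containing $x$ has a member of $\B$ in every one of its covers, so $(Y\one_\B)(U^*)\ge1/(1.02L)$. It follows that $|\U_0|\le(1.02L)^2\|Y\one_\B\|^2$. By Cauchy-Schwarz and \eqref{norms},
\[
(.99a)^2\le|\U_0|\,\|\xi\|^2\le1.02^3(.66)ab.
\]
This gives $a<.72b$, a contradiction, and (i) is proved.

\mn
\emph{The cliques.}
For (ii) we may assume $\beta<1$. Let $r'=\lfloor n/(2k)\rfloor-1$. Choose $\lceil(1-\beta)N/(2r')\rceil$ independent, uniform partitions of $[n]$, each into $r'$ \emph{cells} of size $2k$ and one \emph{remainder}, whose size is in $[2k,4k)$. Let $\h$ be the hypergraph whose vertices are the cells (with multiplicity) and the members of $\K\sm\V$. Its edges are the triples $\{U,A,U\sm A\}$ with $U$ a cell, $A\sub U$ and $A,U\sm A\in\K\sm\V$.

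By (V1), (V2) and $(*)$, we may assume that:
\begin{itemize}
\item all degrees in $\h$ are $\approx\frac12(1-\beta)^2\binom{2k}k$;
\item no set occurs as a cell more than $2^{k/2}$ times, so the codegrees are at most $2^{k/2}$;
\item for each $B\in\K$, the sum of $\mu_U(B)$ over the cells is $\approx(1-\beta)/2$, and its sum over the remainders is $o(1)$.
\end{itemize}
Apply Theorem~\ref{EGJ}, with $\Delta$ the maximum degree, to the functions $\omega(e)=|e\cap J|$. Here, for each $B\in\K$, we take $J$ to be the set of cells containing $B$, and also the set of members of $\K\sm\V$ disjoint from $B$. Each $J$ has size $\Omega(\Delta)$, and $\Delta^{-\sigma}<n^{-3}$. So we get a matching that covers all but an $O(n^{-3})$ fraction of each $J$.

For each partition, the $k$-sets matched to its cells form a clique. Each unmatched $A\in\K\sm\V$ will be a clique by itself. The \emph{gaps} of a clique of the first kind are the unmatched cells and the remainder of its partition. The only gap of $\{A\}$ is $[n]\sm A$. So gaps are hosts, and the gaps of a clique partition the set of points it misses. For every $B\in\K$ our choices give
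\begin{equation}\label{gaps}
\sum_{U\text{ a gap}}(|U|/k)\mu_U(B)\le O(n^{-3})+o(1)+(n/k)O(n^{-3})=o(1).
\end{equation}

Choose four independent random core lists for each gap $U$. Each list has at most $2|U|/k$ cores. Let every listed core spread unit weight evenly over its extensions in $\V$. By (V1) and \eqref{gaps}, the expected weight on any $B\in\V$ is $o(1)$, and one gap contributes at most $e^{-\Omega(k)}$ to it. So by $(*)$ we may assume that no $B$ receives more than 1. Hall's Theorem then assigns \emph{distinct} extensions from $\V$ to all the listed cores.

Join the extensions arising from each gap to all members of the corresponding clique $\Q$. Let $\Gamma(\Q,y)$ consist of those extensions for $\Q$ that contain $y$. There are at least four of these, one from each list of the relevant gap, and different cliques have different extensions. Finally, summing \eqref{gaps} over $B$ shows that there are $o(N)$ extensions in all. Each is joined to at most $n/k$ sets, so we have used $o(Nn/k)$ edges.\qed

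\medskip
If one wants only Theorem~\ref{MT}(a), then $\V=\K$ throughout. The cores, (V1)--(V3) and Theorem~\ref{EGJ} can then be dropped.

\end{document}
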